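# Gaussian Process Regression Is Minimax Optimal on Every Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a Gaussian process (GP) prior that is told nothing about the predictors can exploit every structure in them that any estimator could exploit. We prove that the Matérn prior does. For non-integer $s$ and any $n$ points in $[0,1]^D$, its posterior risk over an $s$-Hölder ball and its average posterior variance are within a constant factor of the minimax risk for those particular points. The constant depends only on $s$ and $D$. Inflated credible balls cover a function on all designs if and only if the function is $s$-Hölder. When $s$ is unknown, an empirical Bayes prior keeps the constant factor, up to an additive term of order $(\log\log n)/n$, and the plain marginal likelihood loses at most one logarithm. For $s<1$, the dependence on $D$ can be removed at the price of a factor $\log^3 n$. In contrast, the squared exponential prior is polynomially suboptimal on some designs, however its bandwidth is chosen. The key step is an interpolation inequality: on every finite set, the RKHS norm of a Hölder function is at most of the same order as that of a typical sample path.

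## 1 Introduction

This paper concerns the ability of Gaussian process (GP) regression to adapt to unknown structure in the predictors. The model is
$$Y_i=f^*(X_i)+w_i,\qquad w_i\overset{iid}{\sim}\mathcal N(0,\sigma^2),\qquad i=1,\dots,n,\tag{1}$$
where $X_i\in\Omega=[0,1]^D$ and $\sigma$ is known. The design $X=(X_1,\dots,X_n)$ is either fixed, with repetitions allowed, or drawn i.i.d. from a distribution $P_X$.

An $s$-smooth function can be estimated at the rate $n^{-s/(2s+D)}$ when the design fills the cube [Sto82], and faster when the design has low intrinsic dimension. Rescaled GP priors adapt to $s$ on the cube [vdVvZ09]. Results on manifolds were obtained for heat kernels [CKP14], squared exponential kernels [YD16] and Matérn kernels [RBTR23]. Kernel ridge regression has been analyzed under covering conditions on the support [HS21, Tak26].

Our starting point is the work of Tang, Wu, Cheng and Dunson [TWCD24], who asked whether a generic GP prior can adapt to a broad class of structures. For a support of Minkowski dimension $\varrho$ they obtain the rate $n^{-s/(2s+\varrho)}(\log n)^{D+1}$. Their theorem assumes an approximation property of the reproducing kernel Hilbert space (RKHS), which they verify for manifolds and finite disjoint unions of manifolds. They leave open general domains, Matérn kernels, maximum marginal likelihood and the dependence on $D$.

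A rate expressed through the dimension of the support describes the worst design with that support. The design at hand may be much easier. It may be clustered, or its dimension may vary with location and scale. We therefore compare the GP with the best estimator *for the given design*, and assume nothing about that design. Design-dependent rates are known for other estimators under regularity or doubling conditions [Gaï09, Kpo11, SHZ24], and fixed design minimax risks have an abstract description by local entropy [Ney23]. The Matérn bounds of [vdVvZ11] allow an arbitrary fixed design, but give the ambient rate.

The same question arises for uncertainty quantification. Existing coverage results rely on specific eigenbases or regular designs [SvdV15, YBP17, HSz21]. We are not aware of earlier results on optimality, or on coverage outside the RKHS, for a GP posterior on arbitrary designs.

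The contributions are as follows.

- We show that a Hölder function can be interpolated at any $N$ points with squared Matérn RKHS norm $O(N)$. We deduce that the Matérn posterior is minimax optimal on every fixed or random design.
- We identify the functions for which Matérn credible balls are valid on all designs. They form exactly the Hölder class, which is much larger than the RKHS.
- We prove adaptation to the smoothness for an empirical Bayes prior, for a data-independent hierarchical prior, and for maximum marginal likelihood. For $s<1$ we also give bounds that do not involve $D$.
- We exhibit a design distribution on which every bandwidth prior for the squared exponential kernel, including that of [TWCD24], loses a power of $n$.

Section 2 collects definitions. Section 3 treats known smoothness, Section 4 treats adaptation, and Section 5 discusses limitations. Appendices A and B contain the proofs, and Appendix C the technical lemmas.

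**Notations.** We write $|x|$ for the maximum norm and $\|x\|$ for the Euclidean norm. Closed balls $B(z,r)$ and distances $\operatorname{dist}(x,Z)$ refer to the maximum norm. The cardinality of $Z$ is $\#Z$, and the total mass of a measure $\mu$ is $|\mu|$. Unless stated otherwise, the constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ depend only on $s$ and $D$.

## 2 Preliminaries

### 2.1 The Matérn process and its RKHS

The Matérn kernel of order $\nu>0$ is
$$k_\nu(x,y)=\frac{1}{4^\nu\Gamma(\nu)}\int_0^\infty e^{-t\|x-y\|^2}\,t^{-1-\nu}e^{-1/(4t)}\,dt.\tag{2}$$
It satisfies $k_\nu(x,x)=1$, and its spectral density is proportional to $(1+\|\xi\|^2)^{-\nu-D/2}$. Its RKHS $\mathbb H_\nu$ on $\mathbb R^D$ has squared norm proportional to $\int|\hat g(\xi)|^2(1+\|\xi\|^2)^{\nu+D/2}d\xi$. For a finite set $Z$ with kernel matrix $k_{\nu,Z}$, put
$$\|f\|_{\nu,Z}^2:=f_Z^\top k_{\nu,Z}^{-1}f_Z=\min\{\|g\|_{\mathbb H_\nu}^2:\ g=f\text{ on }Z\}.$$

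For $\theta=(\nu,\tau)$ let $\Pi_\theta={\rm GP}(0,\tau^2k_\nu)$, and define
$$K_\theta=\frac{\tau^2}{\sigma^2}[k_\nu(X_i,X_j)]_{i,j},\quad S_\theta=K_\theta(I+K_\theta)^{-1},\quad d_\theta=\operatorname{tr}S_\theta,\quad \ell_\theta=\log\det(I+K_\theta).$$
Given the data $\mathcal D$, the vector $(f(X_i))_i$ has posterior law $\mathcal N(S_\theta Y,\sigma^2S_\theta)$. The average posterior variance is therefore $v_\theta=\sigma^2d_\theta/n$. We denote the posterior mean by $\hat f$.

### 2.2 Hölder classes and risks

Let $m=\lceil s\rceil-1$. The norm $\|f\|_{C^s}$ is the maximum of the sup norms on $\Omega$ of the derivatives of order at most $m$, and of the $(s-m)$-Hölder constants of the derivatives of order $m$. Let $\mathcal F(s,L)$ be the ball of radius $L$. Intrinsic Hölder functions on a smooth closed submanifold extend to Hölder functions on $\Omega$, so they are included.

Write $\|g\|_n^2=n^{-1}\sum_ig(X_i)^2$ and $\|g\|_2^2=\int g^2dP_X$. The minimax risk of a fixed design and the worst-case posterior risk are
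$$R_n(X)=\inf_{\tilde f}\sup_{f^*\in\mathcal F(s,L)}\mathbb E\|\tilde f-f^*\|_n^2,\qquad \mathcal R_n(\Pi)=\sup_{f^*\in\mathcal F(s,L)}\mathbb E\int\|f-f^*\|_n^2\,d\Pi(f|\mathcal D).$$
Define $R_n(P_X)$ in the same way with $\|\cdot\|_2$. The estimator $\tilde f$ may use $s$, $L$ and $P_X$. A bound on $\mathcal R_n(\Pi)$ gives a contraction rate by Markov's inequality, and a risk bound for $\hat f$ by Jensen's inequality.

### 2.3 The quantization cost of a design

For a finite measure $\mu$ on $\Omega$, let
$$\mathcal Q_s(\mu)=\inf_{Z\subset\Omega\text{ finite}}\Big\{\#Z+\int\operatorname{dist}(x,Z)^{2s}d\mu(x)\Big\},\qquad \bar{\mathcal Q}_s(\mu)=\int_0^1\mathcal Q_s(t\mu)\frac{dt}{t},$$
where $\operatorname{dist}(x,\emptyset)=1$. This is the penalized form of the classical quantization problem [GL00]. Both functionals are monotone and concave in $\mu$. Since $1\wedge|\mu|\le\mathcal Q_s(\mu)\le|\mu|$, we have
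$$\mathcal Q_s(\mu)\le\bar{\mathcal Q}_s(\mu)\le(1+\log_+|\mu|)\,\mathcal Q_s(\mu).\tag{3}$$
We apply them to $\mu_X=(L/\sigma)^2\sum_i\delta_{X_i}$ and $\mu_P=n(L/\sigma)^2P_X$.

## 3 Posterior contraction and coverage: general result

The proofs for this section are in Appendix A.

### 3.1 RKHS interpolation of Hölder functions

A sample path $f$ of ${\rm GP}(0,k_\nu)$ satisfies $\mathbb E\|f\|_{\nu,Z}^2=\#Z$ for every finite $Z$. Hölder functions obey a deterministic version of this identity.

**Proposition 3.1.** *For all $s>0$, $\nu\in[s/2,s]$, $f\in C^s(\Omega)$ and finite $Z\subset\Omega$,*
$$\|f\|_{\nu,Z}^2\le C\,\|f\|_{C^s}^2\,\#Z.$$

For quasi-uniform $Z$, bounds of this type follow from [NWW06]; see [KWT+20]. The point here is that the constant does not depend on the geometry of $Z$. This allows us to average over random subsets of the design, using a determinantal identity of [MDK20]. Let $\mathbf f=(f^*(X_i))_i$ and
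$$b_\theta=\sigma^{-2}\,\mathbf f^\top(I-S_\theta)\mathbf f\ \ge\ \sigma^{-2}\|(I-S_\theta)\mathbf f\|^2.$$

**Lemma 3.2.** *If $\|f^*\|_{\nu,Z}^2\le A\,\#Z$ for every set $Z$ of design points, then $b_\theta\le A\,d_\theta/\tau^2$.*

Thus the posterior variance dominates the squared bias, up to a constant, on every design.

### 3.2 The general result of optimal rates

**Theorem 3.3 (Fixed design).** *Let $s\notin\mathbb N$ and $\theta=(s,L)$. For all $n,L,\sigma$ and every design in $\Omega$,*
$$\mathcal R_n(\Pi_\theta)\ \asymp\ v_\theta\ \asymp\ R_n(X)\ \asymp\ \frac{\sigma^2}{n}\mathcal Q_s(\mu_X).$$

The prior does not depend on the design or on $n$, and its length scale is not tuned. For random design we truncate as in [YD16, TWCD24], writing $f_M=(f\vee(-M))\wedge M$.

**Theorem 3.4 (Random design).** *Let $s\notin\mathbb N$ and $\theta=(s,L)$. For every distribution $P_X$ on $\Omega$,*
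$$\frac{\sigma^2}{n}\mathcal Q_s(\mu_P)\lesssim R_n(P_X)\le\sup_{f^*\in\mathcal F(s,L)}\mathbb E\int\|f_L-f^*\|_2^2\,d\Pi_\theta(f|\mathcal D)\lesssim\frac{\sigma^2+L^2}{n}\mathcal Q_s(\mu_P).$$

In the examples, $L$ and $\sigma$ are fixed, and constants may depend on them and on the constants in the hypotheses. Lower bounds on $\mathcal Q_s$ come from the packings of Lemma C.2. All three estimates remain true with $\bar{\mathcal Q}_s$ in place of $\mathcal Q_s$.

**Example 3.1 (Minkowski dimension).** Suppose that the support is covered by $O(r^{-\varrho})$ balls of radius $r$. Taking $Z$ to be a net bounds the risk by $Cn^{-2s/(2s+\varrho)}$. Fractals and intersecting strata are allowed.

**Example 3.2 (Noisy manifold).** Suppose that $P_X(B(x,r))\asymp r^\varrho(1\wedge r/\delta)^{D-\varrho}$ for $x$ in the support and $r\le1$. This describes a tube of width $\delta$ around a manifold of dimension $\varrho\geq1$. Nets and packings show that the risk is of order
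$$n^{-2s/(2s+\varrho)}\vee(\delta^{D-\varrho}/n)^{2s/(2s+D)},$$
uniformly in $\delta\in(0,1]$.

**Example 3.3 (Multifractal design).** Let $D=1$, and let the binary digits of $X_i$ be i.i.d. Bernoulli$(p)$ with $1/2<p<1$. Define $\beta$ by $p^\beta+(1-p)^\beta=4^{s\beta}$. For $a\ge1$, subdivide dyadic intervals $I$ until $aP_X(I)|I|^{2s}<1$. The numbers $(P_X(I)|I|^{2s})^\beta$ sum to one, so there are $\asymp a^\beta$ final intervals. Using their midpoints as $Z$ and their second quarters as a packing gives $\mathcal Q_s(aP_X)\asymp a^\beta$.

The risk is therefore of order $n^{\beta-1}$. Strict concavity gives $\beta<1/(2s+1)$. The GP thus beats the rate associated with the dimension of the support $[0,1]$ by a power of $n$.

**Remark 1 (Integer smoothness).** The upper bounds in Theorems 3.3, 3.4 and 4.1 use $s\notin\mathbb N$ only through Lemma C.4(i). For integer $s$, Lemma C.4(ii) gives the same bounds with one more application of the averaging $\mathcal Q_s\mapsto\bar{\mathcal Q}_s$. This costs at most one logarithm, and only a constant in the examples.

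### 3.3 Coverage of credible sets

The ball $\mathcal C_t=\{f:\|f-\hat f\|_n^2\le t\,v_\theta\}$ has posterior mass at least $1-1/t$.

**Theorem 3.5 (Coverage on every design).** *Fix $\sigma$, $\theta=(s,\tau)$ and a continuous $f^*$ on $\Omega$.*

*(i) If $f^*\in C^s(\Omega)$, then on every design*
$$\Pr(f^*\notin\mathcal C_t)\le\frac{1+C\|f^*\|_{C^s}^2/\tau^2}{t}.$$

*(ii) Let $s\notin\mathbb N$. If there is a $t$ such that $\Pr(f^*\in\mathcal C_t)>1/2$ for every $n$ and every design, then $f^*\in C^s(\Omega)$.*

For $s\notin\mathbb N$ and $\tau=L$, Theorem 3.3 shows that the squared radius of these balls is of the order of the minimax risk of the design.

## 4 Adaptive rates

The proofs for this section are in Appendix B.

### 4.1 Priors on the kernel parameters

Fix any $0<s_-<s_+$. Let $\Theta$ consist of the pairs $(\nu,\tau)$ such that $\nu\in[s_-,s_+]$ is a multiple of $1/\lceil\log n\rceil$ and $\tau/\sigma\in[n^{-1/2},2n]$ is an integer power of two. We consider three procedures.

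- **(H)** Hierarchical Bayes, with the uniform prior on $\Theta$.
- **(ML)** The posterior $\Pi_{\hat\theta}(\cdot|\mathcal D)$, where $\hat\theta$ maximizes the marginal likelihood over $\Theta$.
- **(EB)** Hierarchical Bayes, with prior weights proportional to $\exp(\ell_\theta/2-d_\theta)$.

Like the empirical Bayes prior of [TWCD24], (EB) depends on the predictors but not on the responses. It replaces the log-determinant in the marginal likelihood by a multiple of the degrees of freedom. In this section, constants and the threshold $n_0$ may also depend on $s_\pm$.

**Theorem 4.1 (Adaptation on every design).** *Let $s\in(s_-,s_+]\setminus\mathbb N$, $n\ge n_0$ and $n^{-1/2}\le L/\sigma\le n$.*

*(i) For (EB) and every design,*
$$\mathcal R_n(\Pi)\lesssim R_n(X)+\frac{\sigma^2\log\log n}{n}.$$

*(ii) For (H) or (ML) and every design,*
$$\mathcal R_n(\Pi)\lesssim\frac{\sigma^2}{n}\{\bar{\mathcal Q}_s(\mu_X)+\log\log n\}\lesssim R_n(X)\log n.$$

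*(iii) For (H) or (ML), every $P_X$, every $f^*\in\mathcal F(s,L)$ and every $M\ge\|f^*\|_\infty$,*
$$\mathbb E\int\|f_M-f^*\|_2^2\,d\Pi(f|\mathcal D)\lesssim\frac{\sigma^2+M^2}{n}\{\bar{\mathcal Q}_s(\mu_P)+\log\log n\}.$$

In particular, (H) and (ML) attain the rates of Examples 3.1–3.3 with no logarithmic loss.

### 4.2 Removing the ambient dimension

The constants above grow quickly with $D$. For $s<1$ they can be replaced by a fixed power of $\log n$. In this subsection the design lies in the Euclidean unit ball of $\mathbb R^D$, with $D$ arbitrary. The class $\mathcal F(s,L)$ now consists of the functions on this ball with
$$|f(x)|\le L,\qquad |f(x)-f(y)|\le L\|x-y\|^s,$$
and $R_n(X)$ and $\mathcal R_n(\Pi)$ refer to this class.

**Proposition 4.2.** *Let $0<s<1$, $\nu\in[s/2,s]$ and $f\in\mathcal F(s,L)$. Every set $Z$ of $N$ points in the unit ball satisfies $\|f\|_{\nu,Z}^2\le CL^2N\log^2(2N)$, where $C$ depends only on $s$.*

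**Theorem 4.3 (Arbitrary ambient dimension).** *Let $s\in(s_-,s_+]$ with $s<1$. There are $C$ and $n_0$, depending only on $s$ and $s_\pm$, with the following property. For $n\ge n_0$, $n^{-1/2}\le L/\sigma\le n$, every $D$ and every design, (EB) satisfies*
$$\mathcal R_n(\Pi)\le C(\log n)^3R_n(X).$$
*The same bound holds for $\sup_{f^*\in\mathcal F(s,L)}\mathbb E\|\hat f-f^*\|_n^2$ under (H) and (ML).*

### 4.3 The squared exponential kernel

Let $\Pi^{\rm SE}_{\gamma,\tau}$ be the centered GP with kernel $\tau^2\exp\{-(x-y)^2/(2\gamma^2)\}$.

**Theorem 4.4.** *Fix $s,L,\sigma,A,\varepsilon>0$. Let $P_X$ be as in Example 3.3, with $1/2<p<1-2^{-2s-1}$. There are $f_n^*\in\mathcal F(s,L)$ such that, in probability under $f_n^*$,*
$$\sup_{\gamma>0,\ 1\le\tau\le n^A}\Pi^{\rm SE}_{\gamma,\tau}\big(\|f-f_n^*\|_n\le n^{-s/(2s+1)-\varepsilon}\,\big|\,\mathcal D\big)\to0.$$

The conclusion passes to every prior on these hyperparameters and to every data-driven choice of them. On the same design, the Matérn posteriors contract at the polynomially faster rate $n^{(\beta-1)/2}$.

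## 5 Discussion

The results show that adaptation of a GP to the predictors needs no notion of dimension. It does depend on the kernel. The squared exponential kernel imposes one resolution on the whole domain, whereas the Matérn kernel (2) mixes all resolutions.

**Remaining logarithms.** The constant-factor guarantee on every design is proved for non-integer $s$. Its adaptive version is proved for (EB) under fixed design. For integer $s$, and for (H) and (ML), our bounds allow logarithmic losses, and we have not shown these to be necessary. Theorem 4.3 is limited to $s<1$ and to fixed design.

**Uncertainty quantification.** Theorem 3.5 concerns fixed hyperparameters and the empirical norm. Coverage after tuning, pointwise coverage and unknown $\sigma$ are not treated here.

## A Proofs in Section 3

In all appendices we divide $Y,f^*,L,\tau,M$ by $\sigma$, so that $\sigma=1$. We drop the subscript $\theta$ when it is clear. Fix a smooth $\phi:\mathbb R^D\to[0,1]$ that equals one on $B(0,1)$ and is supported in the interior of $B(0,2)$.

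### A.1 The interpolation inequality

**Proof of Proposition 3.1.** We use a Whitney-type telescoping sum. The count of its terms is in the spirit of [CK95, FK09].

Assume $\|f\|_{C^s}=1$, and let $T_z$ be the Taylor polynomial of degree $m$ of $f$ at $z$. Put $r_j=2^{-j}$ and $Z_j=\emptyset$ for $j<0$. For $j\ge0$, let $Z_j\supset Z_{j-1}$ be a maximal subset of $Z$ with mutual distances larger than $r_j$. Then $Z_0=\{z_0\}$ is a single point, and every point of $Z$ is within $r_j$ of $Z_j$.

Order each $Z_j$ arbitrarily, and for $z\in Z_j$ define
$$\phi_{j,z}(x)=\phi\Big(\frac{x-z}{r_j}\Big)\prod_{z'\in Z_j,\ z'\prec z}\Big\{1-\phi\Big(\frac{x-z'}{r_j}\Big)\Big\}.$$
These functions sum to one on $Z$. By separation they have bounded overlap and satisfy $|\partial^\alpha\phi_{j,z}|\le C_\alpha r_j^{-|\alpha|}$. Choose $J$ so that $2r_J$ is smaller than all distances in $Z$, and set
$$g=\phi_{0,z_0}T_{z_0}+\sum_{j=1}^J\ \sum_{z\in Z_j}\ \sum_{y\in Z_{j-1}}\phi_{j,z}\,\phi_{j-1,y}\,(T_z-T_y).\tag{A.1}$$
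At $x\in Z$ the sum telescopes to $\sum_{z\in Z_J}\phi_{J,z}(x)T_z(x)=f(x)$.

*Size of the terms.* A nonzero term at level $j\ge1$ has $y\ne z$ and $|y-z|\le6r_j$. Taylor's theorem gives $|\partial^\alpha(T_z-T_y)|\le Cr_j^{s-|\alpha|}$ on $B(z,2r_j)$, and the derivatives of order above $m$ vanish. Since $\nu\le s$, the term is a bounded multiple of an atom of scale $r_j$ in the sense of Lemma C.1. The first term of (A.1) is a bounded multiple of an atom of scale one. The terms of each level have bounded overlap.

*Number of terms.* For a nonzero term, $y$ and $z$ are distinct points of $Z_j$ at distance less than $r_{j-3}$. Hence at least one of them belongs to $Z_j\setminus Z_{j-3}$. Each point has at most $C$ neighbors in $Z_j$ within $6r_j$. So the number of nonzero terms is at most
$$1+C\sum_j\#(Z_j\setminus Z_{j-3})\le1+3C\,\#Z.$$
Lemma C.1 now gives $\|g\|_{\mathbb H_\nu}^2\lesssim\#Z$. ∎

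**Proof of Lemma 3.2.** We derive the form of the identity of [MDK20] that we need. Let $T$ range over subsets of $\{1,\dots,n\}$. The matrix determinant lemma and the expansion $\det(I+K)=\sum_T\det K_T$ give
$$b\det(I+K)=\det(I+K+\mathbf f\mathbf f^\top)-\det(I+K)=\sum_T\{\det(K_T+\mathbf f_T\mathbf f_T^\top)-\det K_T\}.$$
If $T$ contains a repeated design point, both determinants vanish. Otherwise the summand equals $\det K_T\cdot\mathbf f_T^\top K_T^{-1}\mathbf f_T$, which is at most $A\tau^{-2}\,\#T\det K_T$. Finally,
$$\sum_T\#T\det K_T=\frac{d}{dt}\det(I+tK)\Big|_{t=1}=d_\theta\det(I+K).\qquad∎$$

### A.2 Fixed and random design results

**Proof of Theorem 3.3.** For $f^*\in\mathcal F(s,L)$, Proposition 3.1 and Lemma 3.2 give
$$n\,\mathbb E\int\|f-f^*\|_n^2\,d\Pi_\theta(f|\mathcal D)=\|(I-S)\mathbf f\|^2+\operatorname{tr}S^2+\operatorname{tr}S\le b+2d\lesssim d.$$
Lemmas C.4(i) and C.3 close the chain
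$$n\mathcal R_n(\Pi_\theta)\lesssim d\lesssim\mathcal Q_s(\mu_X)\lesssim nR_n(X)\le n\mathcal R_n(\Pi_\theta).\qquad∎$$

**Proof of Theorem 3.4.** The first inequality is Lemma C.3 and the second is Jensen's inequality. For the third, draw $n+1$ observations and form $S,b,d$ from all of them. Given the observations other than the $i$-th, the posterior of $f(X_i)$ has mean and variance
$$m_i=Y_i-\frac{((I-S)Y)_i}{1-S_{ii}},\qquad v_i=\frac{S_{ii}}{1-S_{ii}}.$$
Conditionally on the design, $m_i-f^*(X_i)$ has mean $-((I-S)\mathbf f)_i/(1-S_{ii})$. Its variance is $\sum_{j\ne i}S_{ij}^2/(1-S_{ii})^2$, which is at most $v_i$ because $S^2\preceq S$.

If $S_{ii}\le1/2$, the expected posterior loss at $X_i$ is thus at most $4((I-S)\mathbf f)_i^2+4S_{ii}$. If $S_{ii}>1/2$, truncation bounds it by $4L^2\le8L^2S_{ii}$. By exchangeability, the risk is at most
$$\frac{\mathbb E[4b+(4+8L^2)d]}{n+1}\lesssim\frac{1+L^2}{n}\,\mathbb E\,\mathcal Q_s\Big(L^2\sum_{i\le n+1}\delta_{X_i}\Big).$$
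By concavity, the last expectation is at most $2\mathcal Q_s(\mu_P)$. ∎

### A.3 Coverage

**Proof of Theorem 3.5.** Part (i) follows from Markov's inequality, since
$$n\,\mathbb E\|\hat f-f^*\|_n^2\le b+d\le(1+C\|f^*\|_{C^s}^2/\tau^2)\,d.$$

For (ii), the two events $\|(I-S)\mathbf f\pm Sw\|^2\le td$ each have probability above $1/2$. They intersect, so $\|(I-S)\mathbf f\|^2\le td$ on every design.

Let $\#Z\le m+2$. Let $(\lambda,u)$ be an eigenpair of $\tau^2k_{s,Z}$ with $\|u\|=1$, so that $0<\lambda\le\tau^2(m+2)$. Use the design that repeats $Z$ exactly $n'=\lceil1/\lambda\rceil$ times. Then $d\le m+2$, and therefore
$$\frac{n'(u^\top f_Z^*)^2}{(1+n'\lambda)^2}\le t(m+2).$$
It follows that $(u^\top f_Z^*)^2/\lambda\le t(m+2)(2+\lambda)^2$. Summing over the eigenpairs shows that $\|f^*\|_{s,Z}$ is bounded uniformly over such $Z$.

By Cauchy–Schwarz in the Fourier domain, the finite differences of any $g\in\mathbb H_s$ satisfy
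$$|\Delta_y^{m+1}g(x)|^2\lesssim\|g\|_{\mathbb H_s}^2\int|e^{i\xi\cdot y}-1|^{2m+2}\|\xi\|^{-2s-D}d\xi\lesssim\|g\|_{\mathbb H_s}^2|y|^{2s},$$
because $s<m+1$. Apply this to the minimal interpolant of $f^*$ on $Z=\{x,x+y,\dots,x+(m+1)y\}\subset\Omega$. We obtain $\Delta_y^{m+1}f^*(x)=O(|y|^s)$ uniformly. For $m<s<m+1$, this property characterizes $C^s(\Omega)$ among continuous functions [Tri06, Section 1.11]. ∎

## B Proofs in Section 4

### B.1 An oracle inequality

Put ${\rm pen}_\theta=\ell_\theta$ for (H) and (ML), and ${\rm pen}_\theta=2d_\theta$ for (EB). Define
$$A_\theta=b_\theta+{\rm pen}_\theta-d_\theta,\qquad\Gamma_\theta=Y^\top(I-S_\theta)Y+{\rm pen}_\theta-\|w\|^2.$$
Each posterior has the form $\sum_\theta q_\theta\Pi_\theta(\cdot|\mathcal D)$. For (H) and (EB), $q_\theta\propto e^{-\Gamma_\theta/2}$. For (ML), $q$ is a point mass at a minimizer of $\Gamma_\theta$. In all cases
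$$\sum_\theta q_\theta\Gamma_\theta\le\min_\theta\Gamma_\theta+2\log\#\Theta.\tag{B.1}$$

**Lemma B.1.** *There is a random variable $U\ge0$ with $\mathbb EU\le1+\log(5\#\Theta)$ such that*
$$\sum_\theta q_\theta A_\theta\le3\min_\theta A_\theta+40U+4\log\#\Theta,$$
*and, for every $\theta$,*
$$\|S_\theta Y-\mathbf f\|^2\le8A_\theta+6U,\qquad w^\top S_\theta w\le2d_\theta+6U.$$

*Proof.* Since $-\log(1-u)-u\ge u^2/2$ and $u\ge u^2$ on $[0,1)$, we have $A_\theta\ge b_\theta+\frac12\operatorname{tr}S_\theta^2$. By the Gaussian tail bound and [LM00, Lemma 1], for each $\theta$ the following hold together with probability at least $1-5e^{-x}$:
$$2|w^\top(I-S)\mathbf f|\le\tfrac12b+4x,\quad|w^\top Sw-d|\le\tfrac14\operatorname{tr}S^2+6x,\quad\|Sw\|^2\le2\operatorname{tr}S^2+3x.$$
Let $U$ be the least $x\ge0$ for which they hold for all $\theta$. A union bound gives the estimate of $\mathbb EU$. Moreover,
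$$|\Gamma_\theta-A_\theta|=|2w^\top(I-S)\mathbf f-(w^\top Sw-d)|\le A_\theta/2+10U.$$
Together with (B.1), this proves the first inequality. The others follow from $\|SY-\mathbf f\|^2\le2b+2\|Sw\|^2$ and $\operatorname{tr}S^2\le d$. ∎

We next compare the grid with $\theta_*=(s,L)$. For $n\ge n_0$ there is $\theta_0=(\nu,\tau)\in\Theta$ with $\max(s/2,s-1/\log n)\le\nu\le s$ and $L\le\tau\le2L$. Split the integral (2) at $t=n^{6/s}$. Below this point $t^{-\nu}\le e^{6/s}t^{-s}$, and the remaining part has mass at most $Cn^{-3}$. Hence $K_{\theta_0}\preceq CK_{\theta_*}+K'$, where $K'\succeq0$ and $\operatorname{tr}K'\le C$.

As functions of $K$, both $d$ and $\ell$ are monotone, concave and zero at zero. Adding $K'$ increases them by at most $\operatorname{tr}K'$. Therefore
$$d_{\theta_0}\le C(d_{\theta_*}+1),\qquad\ell_{\theta_0}\le C(\ell_{\theta_*}+1),\tag{B.2}$$
where $C$ depends only on $s$.

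### B.2 Proof of Theorem 4.1

We have $\log\#\Theta\lesssim\log\log n$. Proposition 3.1 and Lemma 3.2 give $b_{\theta_0}\lesssim d_{\theta_0}$. Furthermore, $d_\theta\lesssim1+A_\theta$ for all $\theta\in\Theta$. This is immediate for (EB), and is Lemma C.4(ii) for (H) and (ML). Lemma B.1 now yields
$$n\,\mathbb E\int\|f-f^*\|_n^2\,d\Pi(f|\mathcal D)=\mathbb E\sum_\theta q_\theta\{\|S_\theta Y-\mathbf f\|^2+d_\theta\}\lesssim A_{\theta_0}+\log\log n.\tag{B.3}$$

*Part (i).* By (B.2), $A_{\theta_0}\lesssim d_{\theta_*}+1$. Theorem 3.3 gives $d_{\theta_*}\lesssim nR_n(X)$.

*Part (ii).* Since $d\le\ell$, we have $A_{\theta_0}\lesssim\ell_{\theta_*}+1$. By Lemma C.4(i),
$$\ell_{\theta_*}=\int_0^1\operatorname{tr}\{tK_{\theta_*}(I+tK_{\theta_*})^{-1}\}\frac{dt}{t}\lesssim\bar{\mathcal Q}_s(\mu_X).$$
The second inequality of (ii) follows from (3), Lemma C.3 and $1\le|\mu_X|\le n^3$.

*Part (iii).* We use the PAC-Bayes change of measure [Cat07]. Let $\Pi_0$ be the uniform mixture of the $\Pi_\theta$, which does not depend on the data. Let $Q$ be the posterior of the procedure, and put $g_f=(f_M-f^*)^2/(4M^2)\in[0,1]$. Since $e^{-u}\le1-u/2$ on $[0,1]$,
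$$\mathbb E\int\exp\Big\{\frac n2\int g_f\,dP_X-\sum_ig_f(X_i)\Big\}d\Pi_0(f)\le1.$$
The variational formula for relative entropy and Jensen's inequality give
$$\mathbb E\int\|f_M-f^*\|_2^2\,dQ\le2\,\mathbb E\int\|f-f^*\|_n^2\,dQ+\frac{8M^2}{n}\mathbb E\,{\rm KL}(Q\|\Pi_0).$$
By the chain rule, ${\rm KL}(Q\|\Pi_0)\le\log\#\Theta+\sum_\theta q_\theta{\rm KL}_\theta$, where
$${\rm KL}_\theta:={\rm KL}(\Pi_\theta(\cdot|\mathcal D)\|\Pi_\theta)=\tfrac12\{\ell-d+Y^\top S(I-S)Y\}\le A_\theta+w^\top Sw\lesssim A_\theta+1+U.$$
Apply Lemma B.1 and part (ii) conditionally on the design. Then use $\mathbb E\bar{\mathcal Q}_s(\mu_X)\le\bar{\mathcal Q}_s(\mu_P)$, which holds by concavity. ∎

### B.3 Proofs of Proposition 4.2 and Theorem 4.3

In this subsection no constant depends on $D$.

**Proof of Proposition 4.2.** We replace the partitions of unity in (A.1) by smoothed random grids on a random projection, as used in hashing and in random binning features [DIIM04, RR07]. Assume $L=1$ and put $F(x)=f(x)e^{\|x\|^2}$. On the unit ball, $|F|\le C$ and $|F(x)-F(y)|\le C\|x-y\|^\nu$.

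*Step 1: random partitions of unity.* Let $p=\lceil6\log(2N)\rceil$, and let $G$ be a $p\times D$ standard Gaussian matrix. Put $\rho(x,y)=|G(x-y)|$. For $x\ne y$,
$$\Pr(\rho(x,y)<\|x-y\|)\le0.7^p\le(2N)^{-2}.$$
So the event $\mathcal E$ that $\rho(x,y)\ge\|x-y\|$ for all $x,y\in Z$ has probability at least $1/2$.

Let $\chi=p\,\mathbf 1_{[0,1]}*\mathbf 1_{[0,1/p]}$. It is supported in $[0,1+1/p]$, its integer translates sum to one, and $\int\chi'^2=2p$. Take independent variables $V$ and $\zeta_{jl}$, uniform on $[0,1]$ and independent of $G$. For $j\ge-1$ and $a\in\mathbb Z^p$, put
$$r_j=2^{-j-V},\qquad\phi_{j,a}(x)=\prod_{l=1}^p\chi\big((Gx)_l/r_j+\zeta_{jl}-a_l\big).$$
Then $\sum_a\phi_{j,a}=1$.

*Step 2: a sparse expansion.* Fix $V$ and $G\in\mathcal E$. For $j\ge0$ choose nested maximal sets $Z_j\subset Z$ with mutual $\rho$-distances larger than $r_j/p$. Put $Z_j=\emptyset$ for $j<0$.

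If $j\ge0$ and $\phi_{j,a}$ is nonzero at some point of $Z$, choose $z_{j,a}\in Z_j$ within $r_j/p$ of such a point. Then $\rho(x,z_{j,a})\le2r_j$ wherever $\phi_{j,a}(x)\ne0$. If $\phi_{j,a}\phi_{j-1,a'}$ vanishes on $Z$, put $c_{j,a,a'}=0$. Otherwise put
$$c_{j,a,a'}=F(z_{j,a})-F(z_{j-1,a'}),$$
omitting the second term when $j=0$. Then $|c_{j,a,a'}|\le Cr_j^\nu$, and telescoping gives
$$F=\sum_{j\ge0}\sum_{a,a'}c_{j,a,a'}\,\phi_{j,a}\phi_{j-1,a'}\quad\text{on }Z.\tag{B.4}$$

Call $z\in Z_j$ *crowded* if $j=0$, or if another point of $Z_j$ lies within $5r_j$ of it. Suppose that $c_{j,a,a'}\ne0$. Take $x\in Z$ at which the corresponding product is nonzero, and $z\in Z_j$ within $r_j/p$ of $x$. Then $z$ is crowded. Indeed, for $j\ge1$ the points $z_{j,a}$ and $z_{j-1,a'}$ are distinct elements of $Z_j$ within $4r_j$ of $x$.

Fix $z$ and $j$, and count the pairs $(a,a')$ whose product is nonzero somewhere within $r_j/p$ of $z$. Each of the $2p$ coordinates of $(a,a')$ lies in an independently shifted interval of length at most $1+3/p$. The expected count over $\zeta$ is thus at most $(1+3/p)^{2p}\le e^6$.

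Let $J=\lceil\log_2(10p)\rceil$, so that distances in $Z_{j-J}$ exceed $10r_j$. A crowded point either lies in $Z_j\setminus Z_{j-J}$, or is the unique point of $Z_{j-J}$ within $5r_j$ of some point of that set. Hence there are at most $2JN$ crowded pairs $(j,z)$, and
$$\mathbb E\Big[\mathbf 1_{\mathcal E}\sum_{j,a,a'}c_{j,a,a'}^2r_j^{-2\nu}\Big]\le CJN.$$
Pair (B.4) with any vector in $\mathbb R^Z$, take the expectation on $\mathcal E$, and apply Cauchy–Schwarz. This gives $F_ZF_Z^\top\preceq CJN\,\tilde k_Z$, where
$$\tilde k(x,y)=\mathbb E\sum_{j\ge0}r_j^{2\nu}\sum_{a,a'}(\phi_{j,a}\phi_{j-1,a'})(x)\,(\phi_{j,a}\phi_{j-1,a'})(y).$$

*Step 3: comparison with the Matérn kernel.* Let $H(v)=\int\chi(u)\chi(u+v)du$. Averaging over $\zeta$ turns the inner sum into $\prod_lH(v_l)H(v_l/2)$, where $v=G(x-y)/r_j$.

Write $H(v)H(v/2)=\int e^{iv\xi}\kappa(\xi)d\xi$. The function $H$ is positive definite, with $0\le H\le1$, $\int H=1$ and $H''(0)=-2p$. Hence
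$$0\le\kappa\le\frac1{2\pi},\qquad\int\kappa\le1,\qquad\int\xi^2\kappa(\xi)d\xi\le\frac{5p}2.$$
Let $\pi_0$ be the image of the measure $\kappa^{\otimes p}$ under $\xi\mapsto T=\|\xi\|^2/2$. Averaging over $G$ and $V$, and substituting $t=T/r^2$, gives
$$\tilde k(x,y)=\frac1{\log2}\int\!\!\int_0^1r^{2\nu}e^{-T\|x-y\|^2/r^2}\frac{dr}r\,d\pi_0(T)=\frac1{2\log2}\int_0^\infty e^{-t\|x-y\|^2}\omega(t)\,dt,$$
with $\omega(t)=t^{-1-\nu}\int_{T\le t}T^\nu d\pi_0$.

Hölder's inequality gives $\int T^\nu d\pi_0\le Cp^{2\nu}$. The bound on $\kappa$, used in two coordinates, gives $\pi_0([0,t])\le t$. Thus $\omega(t)\le Cp^{2\nu}(1+t)^{-1-\nu}$, and (2) shows that
$$\tilde k(x,y)\,e^{-\|x-y\|^2}\preceq Cp^{2\nu}k_\nu(x,y).$$
Finally, $e^{-\|x\|^2}e^{-\|y\|^2}\preceq e^{-\|x-y\|^2}$ as kernels. The Schur product theorem yields $f_Zf_Z^\top\preceq CJp^{2\nu}N\,k_{\nu,Z}$. Since $\nu\le s<1$, we have $Jp^{2\nu}\le Cp^2$, which proves the claim. ∎

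**Proof of Theorem 4.3.** On the unit ball $k_s\ge c$. Since $nL^2\ge1$, it follows that $d_{\theta_*}\ge c$.

*Upper bound.* Proposition 4.2 and Lemma 3.2 give $b_{\theta_0}\le Cd_{\theta_0}\log^2n$. Also
$$\ell_{\theta_0}\le\{1+\log(1+\operatorname{tr}K_{\theta_0})\}d_{\theta_0}\le Cd_{\theta_0}\log n.$$
By (B.2), $A_{\theta_0}\le Cd_{\theta_*}\log^2n$. Lemma B.1 and convexity then give $n\,\mathbb E\|\hat f-f^*\|_n^2\le Cd_{\theta_*}\log^2n$ for all three procedures. For (EB) we have $d_\theta\le A_\theta$, so the same bound holds for the posterior risk.

*Lower bound.* By (2), $1-k_s(x,y)\le C\|x-y\|^{2s}$. Draw $f$ from $\Pi_{(s,\tau)}$ with $\tau^2=c_1L^2/\log n$ and $c_1$ small. By a union bound, with probability at least $1-n^{-10}$ its values on the design satisfy the inequalities defining $\mathcal F(s,L)$. They then extend to a member of that class, by McShane's extension followed by truncation.

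The Bayes risk for the loss $n\|\cdot\|_n^2$ equals $d_{(s,\tau)}$, which is at least $c_1d_{\theta_*}/\log n$ by concavity. In the minimax problem we may restrict to estimators bounded by $L$. For these, Cauchy–Schwarz shows that the exceptional event contributes at most $CnL^2n^{-5}\le Cn^{-2}$. Hence $nR_n(X)\ge c\,d_{\theta_*}/\log n$ for $n\ge n_0$. ∎

### B.4 Proof of Theorem 4.4

Here constants may depend on all the fixed parameters. Put
$$j=\Big\lceil\frac{\log_2n}{2s+1}\Big\rceil,\qquad j'=\lceil\varepsilon'\log_2n\rceil,\qquad\eta=2^{-j-j'},\qquad f_n^*(x)=c\eta^s\cos(2\pi x/\eta).$$
For small $c$ this function lies in $\mathcal F(s,L)$. Since $1-p>2^{-2s-1}$, we can choose $0<\varepsilon'<\varepsilon/s$ so that $n(1-p)^{j+j'+3}$ grows as a power of $n$.

By Chernoff's bound, with probability tending to one, every dyadic interval of length $\eta/8$ has empirical mass at least half its $P_X$-mass. We work on this event, intersected with $\{\|Y\|^2\le2n\}$. Let $K$ and $S$ now refer to the squared exponential kernel.

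*Case $\gamma\le2^{-j}$.* Pick one design point from every fourth dyadic interval of length $2^{-j}$. These $N=2^{j-2}$ points are spaced at least $3\gamma$ apart. By Gershgorin's theorem, their kernel matrix is at least $I/2$. By interlacing, $S$ has $N$ eigenvalues at least $1/3$.

Anderson's inequality bounds the posterior probability of $\{n\|f-f_n^*\|_n^2\le N/6\}$ by $\Pr(\chi_N^2\le N/2)$, which tends to zero. Since $N/n\asymp n^{-2s/(2s+1)}$, this case is settled.

*Case $\gamma>2^{-j}$.* Let $k=\lceil\log n\rceil$. On each dyadic interval $I=[a,a+2^{-j})$ put $u=(x-a)/\gamma\in[0,1]$. Let $\mathcal V$ consist of the functions that equal $e^{-u^2/2}$ times a polynomial of degree less than $k$ on each $I$. Let $P^\perp$ be the projection of $\mathbb R^n$ onto the orthogonal complement of their vectors of values.

Truncating the expansion
$$e^{-(u-u')^2/2}=e^{-u^2/2}e^{-u'^2/2}\sum_{i\ge0}\frac{(uu')^i}{i!}$$
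shows that $\operatorname{tr}(P^\perp K)\le n\tau^2/k!$. Since $S^2\preceq S\preceq K$, the posterior expectation of $n\inf_{g\in\mathcal V}\|f-g\|_n^2$ is
$$\|P^\perp SY\|^2+\operatorname{tr}(P^\perp S)\le(2n+1)\,n^{1+2A}/k!.$$
This decays faster than any power of $n$, uniformly in $\gamma$ and $\tau$.

Now let $g\in\mathcal V$. Within $I$, it changes sign in at most $k$ of the dyadic periods of $f_n^*$. These have total mass at most $kp^{j'}P_X(I)\le P_X(I)/2$ for large $n$. On each remaining period $g$ has one sign. So $|g-f_n^*|\ge c\eta^s/\sqrt2$ on one of its eight dyadic subintervals, which has relative mass at least $(1-p)^3$. Therefore
$$\inf_{g\in\mathcal V}\|g-f_n^*\|_n\gtrsim\eta^s\gg n^{-s/(2s+1)-\varepsilon}.$$
Markov's inequality completes the proof. ∎

## C Technical lemmas and proofs

### C.1 An RKHS lemma

Fix an integer $m'\ge\nu+D/2+1$. An *atom of scale* $r\in(0,1]$ is a smooth function $\psi$ supported in a ball of radius $2r$, with $|\partial^\alpha\psi|\le r^{\nu-|\alpha|}$ for $|\alpha|\le m'$. It has *level* $j$ if $2^{-j-1}<r\le2^{-j}$. The following atomic estimate is standard.

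**Lemma C.1.** *Let $\{\psi_i\}$ be a finite family of atoms, with at most $A$ of each level nonzero at any point. Then $\|\sum_ia_i\psi_i\|_{\mathbb H_\nu}^2\le CA\sum_ia_i^2$. The constant is uniform for $\nu$ in compact subsets of $(0,\infty)$.*

*Proof.* Let $u_j$ be the part of the sum at level $j$, and put $W_j(\xi)=2^{j(2\nu+D)}(1+4^{-j}\|\xi\|^2)^{m'}$. Plancherel's theorem and the overlap bound give
$$\int W_j|\hat u_j|^2\le CA\sum_{i\text{ at level }j}a_i^2.$$
Summing two geometric series gives $\sum_{j\ge0}W_j^{-1}\le C(1+\|\xi\|^2)^{-\nu-D/2}$. Now integrate the inequality $|\sum_j\hat u_j|^2\le(\sum_jW_j^{-1})(\sum_jW_j|\hat u_j|^2)$ against $(1+\|\xi\|^2)^{\nu+D/2}$. ∎

### C.2 Packings and the minimax lower bound

We use the greedy selection of Mettu and Plaxton [MP03]. Suppose that $|\mu|>1$, and for $x\in\Omega$ let
$$h(x)=\min\{r>0:\ r^{2\nu}\mu(B(x,r))\ge1\}.$$
This function is 1-Lipschitz, with values in $[|\mu|^{-1/(2\nu)},1]$. Successively choose $z_k$ to minimize $h$ on the compact set
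$$E_k=\{x\in\Omega:\ |x-z_i|\ge8h(x)\text{ for all }i<k\},$$
until this set is empty. The process is finite. With $h_k=h(z_k)$, we have:

- **(a)** $h_1\le h_2\le\cdots$, and $|z_k-z_i|\ge8h_k$ for $i<k$.
- **(b)** For every $x\in\Omega$ there is $k$ with $h_k\le h(x)$ and $|x-z_k|<8h(x)$.

For (b), take the last $k$ with $x\in E_k$.

A *packing* is a finite family of balls $B_i=B(y_i,r_i)$, with $r_i\le1$, whose concentric doubles have disjoint interiors. Put
$$\mathcal P_\nu(\mu)=\sup_{\text{packings}}\sum_i1\wedge r_i^{2\nu}\mu(B_i).$$

**Lemma C.2.** *For every $\nu>0$, $\mathcal P_\nu(\mu)\le\mathcal Q_\nu(\mu)\le C(\nu,D)\,\mathcal P_\nu(\mu)$.*

*Proof.* Given a packing and a set $Z$, at most $\#Z$ open doubles meet $Z$. On every other ball, $\operatorname{dist}(x,Z)\ge r_i$. This proves the first inequality.

If $|\mu|\le1$, a single ball of radius one proves the second. Otherwise let $Z=\{z_k\}$. By (a), the balls $B(z_k,h_k)$ form a packing, so $\#Z\le\mathcal P_\nu(\mu)$.

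For $j\ge0$ put $r=2^{-j-5}$. Consider the balls of radius $r$, centered in $2r\mathbb Z^D$, that contain a point $x\in\Omega$ with $2^{-j-1}<\operatorname{dist}(x,Z)\le2^{-j}$. By (b), $2r<h(x)$. Hence each such ball $B$ satisfies $r^{2\nu}\mu(B)<1$. Its double lies in the set $\{2^{-j-2}<\operatorname{dist}(\cdot,Z)<2^{-j+1}\}$.

Sort these balls by $j$ modulo 3 and by the parities of their lattice coordinates. This produces $3\cdot2^D$ families, all of whose finite subfamilies are packings. Therefore
$$\int\operatorname{dist}(x,Z)^{2\nu}d\mu\le32^{2\nu}\cdot3\cdot2^D\,\mathcal P_\nu(\mu).\qquad∎$$

**Lemma C.3.** *For every $s>0$, $nR_n(X)\gtrsim\mathcal Q_s(\mu_X)$ and $nR_n(P_X)\gtrsim\mathcal Q_s(\mu_P)$.*

*Proof.* Let $\mu$ be $\mu_X$ or $\mu_P$. In both cases, $n$ times the loss is $L^{-2}\|\cdot\|_{L^2(\mu)}^2$. Given a packing, put
$$\psi_i=r_i^s\phi\Big(\frac{\cdot-y_i}{r_i}\Big),\qquad a_i=c_0L\,\big(1\wedge\|\psi_i\|_{L^2(\mu)}^{-1}\big).$$
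The supports are disjoint. So for small $c_0\le1$, all sums $\sum_i\omega_ia_i\psi_i$ with $\omega_i\in\{0,1\}$ lie in $\mathcal F(s,L)$.

Two hypotheses that differ only in $\omega_i$ have Kullback–Leibler divergence $a_i^2\|\psi_i\|_{L^2(\mu)}^2/(2L^2)\le1/2$. The loss splits over the supports, and Assouad's argument gives
$$nR_n\gtrsim\sum_iL^{-2}a_i^2\|\psi_i\|_{L^2(\mu)}^2\gtrsim\sum_i1\wedge r_i^{2s}\mu(B_i).$$
Now apply Lemma C.2. ∎

### C.3 Degrees of freedom

**Lemma C.4.** *Let $\theta=(\nu,\tau)$ and $\mu=\tau^2\sum_i\delta_{X_i}$.*

*(i) If $\nu\notin\mathbb N$, then $d_\theta\le C(\nu,D)\,\mathcal Q_\nu(\mu)$.*

*(ii) For every $\nu>0$, we have $d_\theta\le C\bar{\mathcal Q}_\nu(\mu)$ and $d_\theta\le C(1+\ell_\theta-d_\theta)$. Here $C$ depends on $D$ and is uniform for $\nu$ in compact subsets of $(0,\infty)$.*

*Proof.* Since $S\preceq I$ and $S\preceq K$, every subspace $\mathcal V\subset\mathbb R^n$ satisfies
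$$d\le\dim\mathcal V+\mathbb E\min_{v\in\mathcal V}\|W-v\|^2,\qquad W\sim\mathcal N(0,K).\tag{C.1}$$
In particular $d\le|\mu|$. This covers the choice $Z=\emptyset$ in (i) and the case $|\mu|\le1$ in (ii).

*Part (i).* Let $k=\lfloor\nu\rfloor$. In the spectral representation of ${\rm GP}(0,k_\nu)$, replace $e^{i\xi\cdot(x-z)}$ by its Taylor polynomial of degree $k$. With $r=|x-z|$, the mean square error is at most
$$C\int\{(r\|\xi\|)^{2k}\wedge(r\|\xi\|)^{2k+2}\}\|\xi\|^{-2\nu-D}d\xi\le Cr^{2\nu},$$
because $k<\nu<k+1$. Apply (C.1) to the piecewise polynomials of degree $k$ on the Voronoi cells of $Z$, and take the infimum over $Z$.

*Part (ii).* Assume $|\mu|>1$. Partition $\Omega$ into the maximal dyadic cubes $I$ whose side $r_I$ is smaller than $\min_Ih$. Each satisfies $r_I^{2\nu}\mu(I)<1$.

On $I$, expand the frequencies $\|\xi\|\le1/r_I$ to degree $k=\lceil\nu\rceil$ and discard the others. The mean square error is at most
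$$C\int(1\wedge r_I\|\xi\|)^{2k+2}\|\xi\|^{-2\nu-D}d\xi\le Cr_I^{2\nu}.$$
By (C.1), $d$ is at most a constant times the number of cubes. The parent of $I$ contains a point where $h\le2r_I$, so $h\le4r_I$ on $I$. Together with (b), this gives
$$d\le C\int_\Omega h^{-D}dx\le C\int_\Omega\max_k\,(h_k+|x-z_k|)^{-D}dx.$$

Put $\rho_1=4$, and $\rho_k=\min_{i<k}|z_k-z_i|$ for $k\ge2$. By (a), adding the $k$-th function to the maximum increases it by at most
$$(h_k+|x-z_k|)^{-D}-(h_k+\rho_k+|x-z_k|)^{-D}.$$
On $\Omega$, the first function is at most twice this expression with $k=1$. The integral of the expression over $\mathbb R^D$ is $C_D\log(1+\rho_k/h_k)$. Since $\rho_k\ge8h_k$ for $k\ge2$, we obtain
$$d\le C\Big(1+\sum_k\log\frac{\rho_k}{4h_k}\Big)=C\Big(1+\int_1^\infty N(u)\frac{du}u\Big),\tag{C.2}$$
where $N(u)=\#\{k:\rho_k\ge4uh_k\}$.

For the indices counted by $N(u)$, the balls $B_k=B(z_k,uh_k)$ form a packing by (a). Each satisfies $(uh_k)^{2\nu}\mu(B_k)\ge u^{2\nu}$. Lemma C.2 gives $N(u)\le\mathcal Q_\nu(u^{-2\nu}\mu)$. Inserting this in (C.2), and using $\bar{\mathcal Q}_\nu(\mu)\ge1$, proves the first claim.

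For the second claim, let $g=\sum_ka_k(uh_k)^\nu\phi((\cdot-z_k)/(uh_k))$, summed over the same indices. Disjointness and Lemma C.1 give
$$\int g^2d\mu\ge u^{2\nu}\sum_ka_k^2\ge c\,u^{2\nu}\|g\|_{\mathbb H_\nu}^2.$$
The nonzero eigenvalues $\lambda_i$ of $K$ are those of the quadratic form $\int g^2d\mu$ on $\mathbb H_\nu$. By the min–max principle, at least $N(u)$ of them are $cu^{2\nu}$ or larger. Hence
$$\int_1^\infty N(u)\frac{du}u\le\frac1{2\nu}\sum_i\log_+\frac{\lambda_i}c\le C\sum_i\Big\{\log(1+\lambda_i)-\frac{\lambda_i}{1+\lambda_i}\Big\}=C(\ell-d).$$
Together with (C.2), this completes the proof. ∎
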